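\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\MPS}{MPS}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vl}{\underline{v}}
\newcommand{\vh}{\overline{v}}

\newtheoremstyle{break}{\topsep}{\topsep}{\itshape}{}{\bfseries}{}{\newline}{}
\theoremstyle{break}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Sorting and Segmenting:\\ A Short Proof of the Value of Segmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monopolist who observes a buyer's market segment can offer each segment its own menu of qualities. Bergemann, Heumann, and Wang (2026) reduce the problem of maximizing consumer surplus over segmentations to a problem over one inverse hazard rate, and show that every optimal segmentation is uniform. We give a short, self-contained proof of their full theorem. We record each buyer's value and the marginal cost of the quality she buys, and sort the second variable by the first. This step replaces the reduction to regular markets, the concavification, and the multiplier analysis. A finite induction replaces the construction by differential equations. The proof does not require an analytic value distribution, and it shows that the optimal inverse hazard rate is unique.

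\medskip\noindent\textsc{JEL Classification:} D42, D83, L12
\end{abstract}

\section{Introduction}

\subsection{Motivation and Results}

A seller with data on her customers can divide them into groups and then screen each group with a separate product line. The division determines which qualities are offered and how much rent the buyers keep. Which division is best for the buyers?

\citet{bhw26}, henceforth BHW, answer this question in the model of \citet{mr78}. Their Theorem 1 says that the best attainable consumer surplus is the maximum of an expected \emph{local information rent} over inverse hazard rates that obey a \emph{majorization} constraint. It also says that every optimal segmentation is \emph{uniform}: the inverse hazard rate at a given value does not depend on the segment. The reduced problem is not concave, and segments can have atoms, gaps, and non-monotone virtual values. Their proof treats these difficulties one at a time.

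We prove the theorem by a change of variables that removes most of them. Draw a buyer at random. Let $S$ be her value, and let $X$ be the marginal cost of the quality she buys in her segment. Write $Q$ for the inverse of marginal cost. In every segmentation, regular or not,
\[
\text{consumer surplus}=\E[(S-X)Q(X)]
\qquad\text{and}\qquad
\E[X\mid S\ge s]\ge s .
\]
Now keep the distribution of $X$ fixed and reassign its higher realizations to the higher values. The constraint is relaxed. The term $\E[XQ(X)]$ does not move, and $\E[SQ(X)]$ strictly rises unless $X$ was already a nondecreasing function of $S$. Conversely, the surplus promised by any such function that meets the constraint can be delivered by a segmentation. This is an induction when there are finitely many values, and compactness extends it to the continuum. So in an optimal segmentation $X=\phi(S)$, and the optimal inverse hazard rate is $v-\phi(v)$.

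Section \ref{sec:model} sets out the model. Section \ref{sec:binary} illustrates the change of variables with two values. Section \ref{sec:opt} states the steps of the argument and ends with the theorem. Section \ref{sec:con} concludes. The appendix contains the remaining proofs. Beyond basic measure theory, they use only the envelope formula for convex functions, the portmanteau theorem, and the weak compactness of the probability measures on a compact metric space.

\subsection{Related Literature}

The theorem, the local information rent, and the majorization constraint are due to BHW. They build on \citet{bbm15}, who treat unit demand, and on \citet{hs22,hs23}, who treat finitely many products. We use none of the results of these papers.

Each of our tools has a history. Pricing every increment of quality as a separate good is the demand-profile method of \citet{gls84} and \citet{w93}; see also \citet{jm03}. The resulting marginal cost is the positive part of the ironed virtual value of \citet{m81}. Our sorting step applies the classical Fr\'echet--Hoeffding rearrangement inequality \citep[see][]{css76}. The finite segments we construct are analogues of the extremal markets of \citet{bbm15}. The closest version is in \citet{dltz26}, who study a unit-demand seller with a private cost, with finitely many values and costs, and who also build segments from the highest value down.

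Finally, an inequality of the form $\E[X\mid S\ge s]\ge s$ appears in the characterization by \citet{r93} of the joint law of the terminal value and the maximum of a martingale. Its equality case is the barycenter relation of \citet{ay79}, and \citet{l14} applies mass transport to such joint laws. This analogy informed our argument, but we need no martingale theory. What we add is the observation that the segmentation problem, written in terms of $(S,X)$, yields to sorting.

\section{Model}\label{sec:model}

\paragraph{Payoffs and Menus}
Values lie in $V=[\vl,\vh]\subset\mathbb R_+$. A buyer of value $v$ who pays $p$ for quality $q\ge0$ gets $vq-p$. The seller's cost $c(q)$ is twice differentiable and strictly convex, with $c'(0)=0$ and the normalization $c(0)=0$. The \emph{supply} $Q$ is the inverse of $c'$ on $[0,\vh]$ and is zero at negative arguments. As in BHW, this presumes that $c'$ reaches $\vh$. A menu is a function $p:\mathbb R_+\to\mathbb R_+$ with $p(0)=0$ from which every buyer has a best choice. Buyers resolve ties in the seller's favor.

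\paragraph{Markets}
A market is a distribution $m\in\Delta V$. It has cdf $F_m$, atoms $a_m(v)$, and demand $D_m(s)=m([s,\infty))$, and its absolutely continuous part has density $f_m$. Let $U(m)$ be consumer surplus under a profit-maximizing menu. BHW select the best such menu for consumers; Lemma \ref{lm:screen} shows that the selection does not matter.

For $v\in\supp m$, let $\Delta_m(v)=\inf\{t\in\supp m:t>v\}-v$, with $\Delta_m=0$ at the top of the support. The \emph{inverse hazard rate} is
\[
h_m(v)=
\begin{cases}
\Delta_m(v)\,(1-F_m(v))/a_m(v), & \text{if } a_m(v)>0;\\
(1-F_m(v))/f_m(v), & \text{if } a_m(v)=0 \text{ and } 0<f_m(v)<\infty;\\
0, & \text{otherwise.}
\end{cases}
\]

\paragraph{Segmentations}
The aggregate market $m^*$ has a positive density on $V$, cdf $F^*$, and inverse hazard rate $h^*$. BHW also assume that $F^*$ is real-analytic and that $c$ has a third derivative; we do not. All spaces of measures carry the weak topology. The set of \emph{segmentations} is
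\[
\MPS(m^*)=\Big\{\sigma\in\Delta(\Delta V):\int m\,d\sigma(m)=m^*\Big\}.
\]
A segmentation is \emph{uniform} and \emph{implements} $h$ if $h_m(v)=h(v)$ for $\sigma$-a.e.\ $m$ and $m$-a.e.\ $v$. In that case $h$ is also the average of $h_m(v)$ over the buyers of value $v$, which BHW denote by $h_\sigma$.

\paragraph{The Reduced Problem}
The \emph{local information rent} is $u(v,h)=h\,Q(v-h)$. For measurable $h:V\to\mathbb R_+$, we write $h\prec h^*$ if
\[
\int_s^{\vh}h\,dF^*\le\int_s^{\vh}h^*\,dF^*\qquad\text{for all }s\in V.
\]
If $S$ has law $m^*$, the right side is $\int_s^{\vh}(1-F^*(t))\,dt=\E[(S-s)\one\{S\ge s\}]$. Therefore
\begin{equation}\label{eq:maj}
h\prec h^*\iff \E\big[(S-h(S)-s)\one\{S\ge s\}\big]\ge0\quad\text{for all }s\in V.
\end{equation}

\section{The Binary Value Case}\label{sec:binary}

This section is an illustration and is not used in the proof. Take two values $v_1<v_2$ with masses $a_1,a_2>0$.

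\paragraph{Marginal Costs}
The seller's optimal qualities have marginal costs $x_2=v_2$ and $x_1=(v_1-(v_2-v_1)a_2/a_1)_+$. Consumer surplus is $a_2(v_2-v_1)Q(x_1)$, which equals $\sum_i a_i(v_i-x_i)Q(x_i)$. Moreover,
\begin{equation}\label{eq:bin}
a_1(x_1-v_1)+a_2(x_2-v_1)\ge0,
\end{equation}
with equality when the low value is served. The left side is the marginal cost of a small upgrade for all buyers, less the revenue from selling it at $v_1$ per unit. If it were negative, the seller would offer the upgrade.

\paragraph{Reaching a Target}
Conversely, keep $x_2=v_2$ and fix any target $x_1\in[0,v_1)$ that satisfies \eqref{eq:bin}. Pool the low-value buyers with the fraction
\[
\theta=\frac{a_1(v_1-x_1)}{a_2(v_2-v_1)}\le1
\]
of the high-value buyers, and leave the others by themselves. In the pooled segment \eqref{eq:bin} binds, and the seller chooses exactly $x_1$. With more values, we repeat this step from the top down.

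\section{Consumer-Optimal Segmentations}\label{sec:opt}

We first attach a pair of random variables to each segmentation (Section \ref{sub:pair}). We then sort the pair (Section \ref{sub:sort}) and return from sorted pairs to segmentations (Section \ref{sub:impl}). Finally, we recover the inverse hazard rates (Section \ref{sub:unif}) and state the theorem (Section \ref{sub:main}).

\subsection{From Markets to Pairs: Value and Marginal Cost}\label{sub:pair}

Treat an increment of quality with marginal cost $k\ge0$ as a good of its own. Its monopoly profit in market $m$ is
\[
\pi_m(k)=\max_{r\ge k}\,(r-k)D_m(r).
\]
Let $r_m(k)$ be the lowest maximizing price. The cost of the last increment that value $v$ buys at these prices is
\[
x_m(v)=\sup\{k\ge0:r_m(k)\le v\},\qquad\text{where }\sup\emptyset=0 .
\]

\begin{lemma}[Screening in an Arbitrary Market]\label{lm:screen}
The following hold for all markets.
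\begin{enumerate}
\item[(i)] The function $x_m(v)$ is Borel in $(m,v)$, nondecreasing in $v$, and lies in $[0,v]$. For $k>0$, we have $x_m(v)\ge k$ if and only if $r_m(k)\le v$.
\item[(ii)] For all $k\ge0$, $\pi_m(k)=\int(x_m-k)_+\,dm$.
\item[(iii)] A profit-maximizing menu exists. Under any such menu, $m$-a.e.\ value $v$ buys $Q(x_m(v))$, and $U(m)=\int(v-x_m(v))Q(x_m(v))\,dm(v)$.
\item[(iv)] The function $U$ is bounded and upper semicontinuous.
\end{enumerate}
\end{lemma}

Fix $s\in V$ and put $k=x_m(s)$. Since $x_m$ is nondecreasing, (ii) gives $\pi_m(k)=\int_{[s,\vh]}(x_m-k)\,dm$. Hence
\begin{equation}\label{eq:slack}
\int_{[s,\vh]}(x_m-s)\,dm=\pi_m(k)-(s-k)D_m(s)\ge0 .
\end{equation}
This is the general form of \eqref{eq:bin}.

Call a pair of random variables $(S,X)$ \emph{admissible} if $S$ has law $m^*$, $0\le X\le S$, and
\begin{equation}\label{eq:adm}
\E\big[(X-s)\one\{S\ge s\}\big]\ge0\qquad\text{for all }s\in V.
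\end{equation}
Its \emph{value} is $J(S,X)=\E[(S-X)Q(X)]$. A function $\phi$ on $V$ with $0\le\phi(v)\le v$ is admissible if $(S,\phi(S))$ is, and we then write $J(\phi)$. Integrating \eqref{eq:slack} and Lemma \ref{lm:screen}(iii) over segments proves the following.

\begin{proposition}[Segmentations Induce Admissible Pairs]\label{prop:pair}
Let $\sigma\in\MPS(m^*)$. Draw $m$ from $\sigma$, draw $S$ from $m$, and set $X=x_m(S)$. Then $(S,X)$ is admissible and $J(S,X)=\int U\,d\sigma$.
\end{proposition}

\subsection{Sorting: Higher Qualities for Higher Values}\label{sub:sort}

Within a segment, higher values buy higher qualities. Across segments they need not. Exchanging the qualities of two buyers who are out of order raises $J$, and it moves the larger $X$ into more of the events $\{S\ge s\}$. The next lemma makes all such exchanges at once.

\begin{lemma}[Sorting]\label{lm:sort}
For every admissible pair $(S,X)$ there is a nondecreasing admissible $\phi$ with $J(\phi)\ge J(S,X)$. The inequality is strict unless $X=\phi(S)$ almost surely.
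\end{lemma}

\subsection{From Pairs Back to Segmentations}\label{sub:impl}

With finitely many values, inequality \eqref{eq:slack} is the only obstacle to reaching a nondecreasing target.

\begin{lemma}[Finitely Many Values]\label{lm:fin}
Let $m$ have finite support $T$. Let $x:T\to\mathbb R_+$ be nondecreasing, with $x(s)\le s$ and
\begin{equation}\label{eq:fin}
\int_{[s,\vh]}(x-s)\,dm\ge0\qquad\text{for all }s\in T.
\end{equation}
Then $m$ is a finite mixture of markets $m'$ such that $x_{m'}=x$ on $\supp m'$.
\end{lemma}

To reach the continuum we round values to a grid and take a limit. We only need the limit to deliver enough surplus. Its structure will follow from optimality.

\begin{proposition}[Implementation]\label{prop:impl}
For every nondecreasing admissible $\phi$ there is a $\sigma\in\MPS(m^*)$ with $\int U\,d\sigma\ge J(\phi)$.
\end{proposition}

\subsection{Uniform Segmentations: From Qualities to Hazard Rates}\label{sub:unif}

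Marginal cost equals the virtual value $v-h_m(v)$ when buyers are neither pooled nor excluded. The next two lemmas show that this is the relevant case.

\begin{lemma}[No Pooling]\label{lm:strict}
If a nondecreasing $\phi$ maximizes $J$ among admissible functions, then it is strictly increasing.
\end{lemma}

\begin{lemma}[Recovering the Inverse Hazard Rate]\label{lm:haz}
Let $\phi$ be strictly increasing on $V$ with $0\le\phi(v)\le v$. If $x_m=\phi>0$ holds $m$-a.e., then $m$ has no singular-continuous part, and $h_m(v)=v-\phi(v)$ at every atom of $m$ and at Lebesgue-a.e.\ point of $\supp m$. In particular, the equality holds $m$-a.e.
\end{lemma}

\subsection{The Main Result}\label{sub:main}

\begin{theorem}[Value of Segmentation]\label{thm:main}
Both of the following maxima are attained, and they are equal:
\begin{equation}\label{eq:main}
\max_{\sigma\in\MPS(m^*)}\int U(m)\,d\sigma(m)=\max_{h\prec h^*}\int_{\vl}^{\vh}u(v,h(v))\,dF^*(v).
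\end{equation}
The right side has a unique maximizer $h$, up to null sets, and $v-h(v)$ is strictly increasing. Every optimal segmentation is uniform and implements $h$.
\end{theorem}

This is Theorem 1 of BHW, with the uniqueness of $h$ added.

\paragraph{Common Qualities}
The proof shows that $x_m(v)=v-h(v)$ almost everywhere in any optimal segmentation. By Lemma \ref{lm:screen}(iii), value $v$ therefore buys $Q(v-h(v))$ whatever her segment.

\paragraph{Comparison with the Original Proof}
BHW reduce to regular markets by Choquet's theorem, and later need a separate argument to show that irregular markets are strictly worse. Proposition \ref{prop:pair} covers all markets alike. They obtain existence, regularity, and uniformity by concavifying $u$ and analyzing an infinite-dimensional Karush--Kuhn--Tucker system. Here these come from Lemma \ref{lm:sort} and the one perturbation in Lemma \ref{lm:strict}. They construct the segmentation by alternating between a differential and an integral equation along a sequence of analytic approximations. Here we use the induction in Lemma \ref{lm:fin}. Their route also yields first-order conditions and an explicit nested segmentation. These are useful in applications, but they are not part of the theorem and we do not derive them.

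\section{Conclusion}\label{sec:con}

Once a segmentation is summarized by the joint law of value and marginal cost, both the objective and the constraints are linear, and both favor positive sorting. This explains why equal values receive equal qualities even though the local information rent need not be concave. It also shows what the assumptions do. The absence of atoms in the aggregate market makes the sorted marginal cost a function of value. The second derivative of cost is needed only to rule out pooling.

\appendix
\numberwithin{equation}{section}
\section{Appendix}

We use the following observation twice. Two nondecreasing functions on $V$ with the same law under $m$ agree $m$-a.e., because their upper level sets are nested and have equal mass.

\begin{proof}[Proof of Lemma \ref{lm:screen}]
(i) The function $r\mapsto(r-k)D_m(r)$ is upper semicontinuous on $[k,\infty)$ and vanishes beyond $\vh$. So $r_m(k)$ exists and lies in $[k,\max\{k,\vh\}]$.

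The price is nondecreasing in $k$. Suppose instead that $k<k'$ and $r'=r_m(k')<r=r_m(k)$. As $r$ is the lowest maximizer, $(r-k)D_m(r)>(r'-k)D_m(r')$. Subtracting $(k'-k)D_m(r)\le(k'-k)D_m(r')$ shows that $r$ beats $r'$ at cost $k'$, a contradiction.

The price is also lower semicontinuous in $(m,k)$. Let $(m_n,k_n)\to(m,k)$ and $r_n=r_{m_n}(k_n)\to r$. If $s>k$ is not an atom of $m$, the portmanteau theorem gives
\[
(s-k)D_m(s)=\lim_n\,(s-k_n)D_{m_n}(s)\le\limsup_n\,(r_n-k_n)D_{m_n}(r_n)\le(r-k)D_m(r).
\]
Since $D_m$ is left-continuous, this extends to all $s>k$. So $r$ is a maximizer, and $r\ge r_m(k)$.

It follows that $\{k\ge0:r_m(k)\le v\}$ is either empty or the interval $[0,x_m(v)]\subset[0,v]$, and that the sets $\{(m,v):x_m(v)\ge k\}$ are closed. This proves (i).

(ii) Prices below cost are never better than pricing at cost, so $\pi_m(k)=\max_{r\ge0}(r-k)D_m(r)$. Thus $\pi_m$ is convex and Lipschitz, and it vanishes for $k\ge\vh$. At $j>0$ it has the subgradient $-D_m(r_m(j))$, which equals $-m\{x_m\ge j\}$ by (i). Integrating over $j\ge k$ gives (ii).

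(iii) Take any menu. The buyers' choices $q(v)$ are nondecreasing. By the envelope formula, value $v$ gets utility $U_0+\int_{\vl}^v q(t)\,dt$, where $U_0\ge0$. Let
\[
\tau(y)=\inf\{v\in V:q(v)>y\},\qquad N(y)=m\{q>y\},
\]
with $\inf\emptyset=\vh$. The utility of $v$ can be written as $U_0+\int_0^{q(v)}(v-\tau(y))\,dy$, so she pays $\int_0^{q(v)}\tau(y)\,dy-U_0$. Since $N(y)\le D_m(\tau(y))$,
\begin{equation}\label{eq:line}
(\tau(y)-k)N(y)\le\pi_m(k)\qquad\text{for all }k\ge0 .
\end{equation}
Hence the seller's profit satisfies
\begin{equation}\label{eq:profit}
\int_0^\infty(\tau(y)-c'(y))N(y)\,dy-U_0\le\int_0^\infty\pi_m(c'(y))\,dy .
\end{equation}
The menu $p(q)=\int_0^q r_m(c'(y))\,dy$ attains this bound. Its marginal price is nondecreasing, so a best choice for $v$ is to buy every increment $y$ with $r_m(c'(y))\le v$, and increment $y$ then earns $\pi_m(c'(y))$.

In any optimal menu, therefore, \eqref{eq:line} is an equality at $k=c'(y)$ for a.e.\ $y$. So $-N(y)$ is a subgradient of $\pi_m$ at $c'(y)$. By (ii), $\pi_m'(k)=-m\{x_m>k\}$ for all but countably many $k$. As $c'$ is strictly increasing, $m\{q>y\}=m\{Q(x_m)>y\}$ for a.e.\ $y$. Thus $q$ and $Q(x_m)$ have the same law, and they agree $m$-a.e. By (ii) and Fubini's theorem, the right side of \eqref{eq:profit} is $\int[x_mQ(x_m)-c(Q(x_m))]\,dm$. Subtracting it from total surplus, $\int[vQ(x_m)-c(Q(x_m))]\,dm$, gives the formula for $U(m)$.

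(iv) Computing consumer surplus under the optimal menu just constructed,
\[
U(m)=\int_0^{Q(\vh)}\int\big(v-r_m(c'(y))\big)_+\,dm(v)\,dy .
\]
The map $(m,r)\mapsto\int(v-r)_+\,dm$ is bounded, continuous, and nonincreasing in $r\ge0$, and $r_m$ is lower semicontinuous in $m$. So the inner integral is upper semicontinuous in $m$, and Fatou's lemma gives (iv).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:sort}]
Let $\phi(v)=\min\{k\ge0:\Pr(X\le k)\ge F^*(v)\}$. It is nondecreasing, and $\phi(v)\le v$ because $X\le S$. Since $F^*(S)$ is uniform, $\phi(S)$ has the same law as $X$. The events $\{S>s\}$ and $\{\phi(S)>k\}$ are nested, so for all $s,k\ge0$,
\begin{equation}\label{eq:frechet}
\Pr(S>s,\,X>k)\le\min\{\Pr(S>s),\Pr(X>k)\}=\Pr(S>s,\,\phi(S)>k).
\end{equation}
Integrating over $k$ gives $\E[X\one\{S>s\}]\le\E[\phi(S)\one\{S>s\}]$. As $S$ has no atoms, $\phi$ is admissible. Integrating against $ds\,dQ(k)$ on $[0,\vh]^2$ gives $\E[SQ(X)]\le\E[SQ(\phi(S))]$. Also $\E[XQ(X)]=\E[\phi(S)Q(\phi(S))]$. Hence $J(S,X)\le J(\phi)$.

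Both ends of \eqref{eq:frechet} are right-continuous in $(s,k)$, and $Q$ is strictly increasing. So $J(S,X)=J(\phi)$ forces equality throughout \eqref{eq:frechet}. Then $(S,X)$ has the law of $(S,\phi(S))$, which means that $X=\phi(S)$ almost surely.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:fin}]
Call a finite measure $\nu$ on $T$ \emph{tight} if $\int_{[s,\vh]}(x-s)\,d\nu=0$ for every $s\in\supp\nu$. If a market $m'$ is tight, then $(s-k)D_{m'}(s)=\int_{[s,\vh]}(x-k)\,dm'$ at each support point $s$. The seller either charges a support point or earns zero, and $x$ is nondecreasing, so
\[
\pi_{m'}(k)=\int(x-k)_+\,dm'\qquad\text{for all }k\ge0 .
\]
By Lemma \ref{lm:screen}(ii), $x$ and $x_{m'}$ have the same law under $m'$. Hence they agree on $\supp m'$.

It remains to write $m$ as a finite sum of tight measures, which we then normalize. We add the points of $T$ one at a time from the top, starting with the empty sum. Let $s$ be the next point, with mass $a$, and let $h=s-x(s)\ge0$. Suppose the part of $m$ above $s$ is a sum $\sum_i\nu_i$ of nonzero tight measures. Tightness at the lowest point of $\nu_i$ gives
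\[
e_i\equiv\int(x-s)\,d\nu_i=(\min\supp\nu_i-s)\,\nu_i(T)>0,
\]
and \eqref{eq:fin} says that $ah\le\sum_ie_i$. If $h=0$, then $a\delta_s$ is tight, and we add it to the sum. If $h>0$, put $\theta=ah/\sum_ie_i\in(0,1]$. Then
\[
a\delta_s+\sum_i\nu_i=\sum_i\theta\Big(\nu_i+\frac{e_i}{h}\,\delta_s\Big)+\sum_i(1-\theta)\nu_i ,
\]
and every term on the right is tight.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:impl}]
Cut $[\vl,\vh)$ into $n$ intervals $I_j=[t_{j-1},t_j)$ of equal length. Let
\[
a_j=m^*(I_j),\qquad x_j=\E[\phi(S)\mid S\in I_j],\qquad s_j=\max\{t_{j-1},x_j\}.
\]
The $x_j$ are nondecreasing and $x_j\le s_j$. Since $\phi(v)\le v$, we have $s_j\in I_j$. Moreover,
\[
\sum_{i\ge j}a_i(x_i-s_j)\ge0\qquad\text{for every }j.
\]
Indeed, if $s_j=t_{j-1}$ this is \eqref{eq:adm}, and if $s_j=x_j$ every term is nonnegative. By Lemmas \ref{lm:fin} and \ref{lm:screen}(iii), the market $m_n=\sum_ja_j\delta_{s_j}$ has a segmentation $\sigma_n$ with
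\[
\int U\,d\sigma_n=\sum_ja_j(s_j-x_j)Q(x_j).
\]
As $n\to\infty$, the pair $(s_j,x_j)$ of the interval containing $v$ tends to $(v,\phi(v))$ at every continuity point of $\phi$, hence a.e. By bounded convergence, $m_n\to m^*$ and $\int U\,d\sigma_n\to J(\phi)$.

Let $\sigma$ be a subsequential limit of $\sigma_n$ in the compact space $\Delta(\Delta V)$. The map $\sigma\mapsto\int m\,d\sigma$ is continuous, so $\sigma\in\MPS(m^*)$. Lemma \ref{lm:screen}(iv) and the portmanteau theorem give $\int U\,d\sigma\ge J(\phi)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:strict}]
Suppose $\phi=k$ on an interval of positive length, and let $y=Q(k)$. Split the interval into a lower part $A$ and an upper part $B$ of equal mass. Since $\phi(v)\le v$, we have $k<\inf B$. For $\theta\in[0,1)$ and small $\epsilon>0$, change $\phi$ to $c'(y+\epsilon)$ on $B$ and to $c'(y-\theta\epsilon)$ on $A$. The right derivative of $J$ at $\epsilon=0$ is
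\[
\int_B\big(v-k-yc''(y)\big)\,dF^*-\theta\int_A\big(v-k-yc''(y)\big)\,dF^* .
\]
If $yc''(y)=0$, take $\theta=0$; the derivative is then positive. Otherwise $y>0$ and $c''(y)>0$. In that case take $\theta<1$ close enough to $1$ that the derivative is positive, which is possible because $\int_Bv\,dF^*>\int_Av\,dF^*$.

In both cases, for small $\epsilon$ the new function lies in $[0,v]$, and its rise on $B$ exceeds its fall on $A$. Since $B$ lies above $A$ and has the same mass, \eqref{eq:adm} still holds. This contradicts the optimality of $\phi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:haz}]
We first show that
\begin{equation}\label{eq:tight}
\int_{[s,\vh]}(\phi-s)\,dm=0\qquad\text{for all }s\in\supp m .
\end{equation}
The set $G=\{x_m=\phi>0\}$ has full measure under $m$. Take $s\in G$, and let $k=x_m(s)$ and $r=r_m(k)\le s$. Any value $t\in[r,s)$ has $x_m(t)\ge k=\phi(s)>\phi(t)$, so $t\notin G$. Hence $D_m(s)=D_m(r)$, and $s$ is also an optimal price at cost $k$. By \eqref{eq:slack}, equation \eqref{eq:tight} holds at $s$. Every atom of $m$ lies in $G$. Every other support point is a limit of points of $G$ and a continuity point of the left side of \eqref{eq:tight}. This proves \eqref{eq:tight}.

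Put $h(v)=v-\phi(v)$. Then $h>0$ on $\supp m$ below its top point. Indeed, if $\phi(s)=s$, the integrand in \eqref{eq:tight} is positive above $s$, so $m$ has no mass there.

Equation \eqref{eq:tight} says that $\int_{[s,\vh]}h\,dm=\int_s^{\vh}(1-F_m(t))\,dt$ for $s\in\supp m$. Split the last integral into the part over the support and the parts over the gaps $(v,v+\Delta_m(v))$, on which $F_m$ is constant. We obtain
\[
h\,dm=(1-F_m(v))\one\{v\in\supp m\}\,dv+\sum_{v\in\supp m}\Delta_m(v)(1-F_m(v))\,\delta_v ,
\]
because both measures live on $\supp m$ and agree on $[s,\vh]$ for every $s\in\supp m$. Comparing atoms gives $h(v)a_m(v)=\Delta_m(v)(1-F_m(v))$. Comparing non-atomic parts shows that the non-atomic part of $m$ has the positive, finite density $(1-F_m)/h$ on the support below its top. In both cases $h_m=h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\MPS(m^*)$ is nonempty and compact, and $\sigma\mapsto\int U\,d\sigma$ is upper semicontinuous by Lemma \ref{lm:screen}(iv). So the left side of \eqref{eq:main} is attained; call it $W$. Lemma \ref{lm:sort} and Proposition \ref{prop:impl} together give:
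\begin{itemize}
\item[($*$)] Every admissible pair has $J(S,X)\le W$. If equality holds, then $X=\phi(S)$ almost surely for some nondecreasing admissible $\phi$.
\end{itemize}

Let $\sigma$ be any optimal segmentation. Its pair from Proposition \ref{prop:pair} has value $W$. By ($*$), there is a nondecreasing admissible $\phi$ with $J(\phi)=W$ such that $x_m=\phi$ holds $m$-a.e., for $\sigma$-a.e.\ $m$. By ($*$) and Lemma \ref{lm:strict}, $\phi$ is strictly increasing. It is thus positive except perhaps at $\vl$, which has zero mass in $m^*$ and hence in $\sigma$-a.e.\ $m$. By Lemma \ref{lm:haz}, $\sigma$ is uniform and implements $h(v)=v-\phi(v)$. By \eqref{eq:maj}, $h\prec h^*$, and $\int u(v,h(v))\,dF^*=J(\phi)=W$.

Now take any $g\prec h^*$. By \eqref{eq:maj}, the function $\psi(v)=(v-g(v))_+$ is admissible, and
\[
\int u(v,g(v))\,dF^*=J(\psi)\le W .
\]
This proves \eqref{eq:main} and shows that $h$ solves its right side.

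Finally, suppose $g$ is also a maximizer. Let $X$ be $\phi(S)$ or $\psi(S)$ according to an independent fair coin. This pair is admissible and has value $W$, so by ($*$) $X$ is a function of $S$. Hence $\psi=\phi>0$ a.e., and $g=h$ a.e.
\end{proof}

\end{document}
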